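\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{When Do Edge Lengths Determine a Convex Polyhedron?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generic convex polyhedron cannot be deformed continuously while its edges keep their lengths and its faces stay planar. We solve the corresponding global problem, in the class of convex polyhedra, for every combinatorial type. A generic convex polyhedron of a given type is determined by its edge lengths if and only if all faces are triangles. For every other type there is an open set of convex polyhedra whose edge lengths do not even determine the volume. On the other hand, every type has an open set of realizations that are determined by their edge lengths. Thus uniqueness is a generic property only in the case covered by Cauchy's theorem. We also construct types with exponentially many convex realizations for an open set of edge lengths.
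\end{abstract}

\section{Introduction}

\subsection{History}

Up to congruence, the convex polyhedra of a fixed combinatorial type depend on as many parameters as the type has edges. This count goes back to Legendre and was justified by Steinitz \cite{SR}. It suggests that the edge lengths might determine the polyhedron. If all faces are triangles they do, by Cauchy's theorem \cite{Cauchy}, and they also do so to first order, by Dehn's theorem \cite{Dehn}. A face with four or more sides can change its shape, and then neither theorem applies. A cube, for instance, can be sheared. Borisov, Dickinson and Hastings \cite{BDH} study which other measurements can replace the edge lengths.

The cube is very special, and one may hope that such exceptions disappear for generic polyhedra. Locally this is so. Himmelmann, Schulze and Winter \cite{HSW} proved that a generic convex polyhedron of any type is rigid when the edge lengths are fixed and the faces are required to remain planar.

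The global question is taken up by Adrian-Himmelmann, Winter and Zhang \cite{AWZ}. They find further realizations of the dodecahedron with unit edges, and check numerically that these persist when the lengths are perturbed. So generic uniqueness can fail if the competing realizations need not be convex. For convex competitors, which are the ones in Cauchy's theorem, they leave uniqueness open even for the regular dodecahedron \cite[Question 9.1]{AWZ}.

Two questions about generic polyhedra therefore remain. For which types is a generic convex polyhedron the only convex one with its edge lengths? And is this uniqueness a generic property, in the sense that it holds for all generic realizations of a type or for none? The analogue of the second question for global rigidity of bar frameworks has a positive answer, by the theorems of Connelly \cite{Connelly} and of Gortler, Healy and Thurston \cite{GHT}.

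\subsection{Our results}

We answer both questions for every combinatorial type.

In Section \ref{sec:lengths} we state the first result. If a type has a non-triangular face, then it has an open set of convex realizations, each of which shares its edge lengths with a convex realization of different volume (Theorem \ref{thm:two}). We reduce this to finding a fold singularity of the edge length map, and we find one for the pyramid over a quadrilateral by averaging.

In Section \ref{sec:split} we describe the edge length map near a polyhedron with one very short edge. This carries the fold from the pyramid to every type with a non-triangular face. The same description shows that every type has an open set of realizations that are determined by their edge lengths (Theorem \ref{thm:one}). Together these results give a converse to the theorems of Cauchy and Dehn (Theorem \ref{thm:main}). Induction by contracting edges is a standard method in rigidity theory. It underlies Whiteley's vertex splitting \cite{Whiteley} and the proof of the local theorem in \cite{HSW}. Those arguments keep track of the rank of the length map. Here we keep track of a singularity in one induction and of an entire fibre in the other.

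In Section \ref{sec:examples} we give types with $2r+2$ vertices and at least $2^r$ convex realizations for an open set of edge lengths, and we list some questions. Our results do not decide the case of the regular dodecahedron itself.

\section{Convex Polyhedra with Prescribed Edge Lengths}\label{sec:lengths}

A \emph{polyhedral graph} is a simple $3$-connected planar graph $G$, with vertex set $V$, edge set $E$ and set of faces $F$. Its faces are exactly its induced non-separating cycles \cite{Tutte63}. Two faces are disjoint or meet in one vertex or one edge. We call $G$ a \emph{triangulation} if all its faces are triangles.

\begin{defn}
A \emph{weakly convex realization} of $G$ consists of points $p_u\in\R^3$ for $u\in V$, and of unit vectors $n_f$ and numbers $h_f$ for $f\in F$, such that
\begin{equation}\label{eq:incidence}
\ip{n_f}{p_u}=h_f\quad\text{for } u\in f,
\end{equation}
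and $\ip{n_f}{p_u}\le h_f$ for $u\notin f$. It is a \emph{convex realization} if all these inequalities are strict.
\end{defn}

The convex realizations are precisely the convex polyhedra with labeled graph $G$, together with their face planes. Weakly convex realizations may be degenerate, and we use them because they form a closed set. Congruences are required to respect the labels.

The next proposition is due to Steinitz \cite{SR}. We include the short proof because we need this particular form of it.

\begin{proposition}\label{prop:steinitz}
At a convex realization, the $2|E|$ equations \eqref{eq:incidence} have linearly independent differentials.
\end{proposition}

\begin{proof}
Let $\mu_{uf}$ be the coefficients of a linear dependence. Varying $p_u$ gives $\sum_f\mu_{uf}n_f=0$. Varying $h_f$ gives $\sum_u\mu_{uf}=0$. Varying $n_f$ shows that $\sum_u\mu_{uf}p_u$ is parallel to $n_f$, and so it is zero by \eqref{eq:incidence}. Any three face normals at a vertex of a convex polyhedron are linearly independent, and any three vertices are affinely independent. Hence the pairs with $\mu_{uf}\ne0$ form a subgraph of the vertex-face incidence graph in which all degrees are at least four. The incidence graph is simple, planar and bipartite, so this subgraph is empty.
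\end{proof}

By Euler's formula, the convex realizations form an analytic manifold of dimension $3|V|+3|F|-2|E|=|E|+6$. The isometry group of $\R^3$ acts on it freely and properly. Let $\M(G)$ be the quotient, a manifold of dimension $|E|$. Locally we represent $\M(G)$ by \emph{pinning} three vertices: one at the origin, one on the positive $x$-axis, and one in the upper half of the $xy$-plane. Proposition \ref{prop:steinitz} remains true after pinning, because the equations are invariant under isometries. The \emph{length map} is
\[
\lambda_G:\M(G)\to\R^E,\qquad \lambda_G(P)=\big(|p_u-p_w|^2\big)_{uw\in E}.
\]

\begin{defn}
A convex realization $P$ is \emph{infinitesimally rigid} if the differential of $\lambda_G$ at $P$ is invertible. It is \emph{determined by its edge lengths} if every convex realization of $G$ with the same edge lengths is congruent to $P$.
\end{defn}

\begin{thm}\label{thm:two}
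Let $G$ be a polyhedral graph that is not a triangulation. Then there is a non-empty open set $U\subset\M(G)$ of infinitesimally rigid realizations such that for every $P\in U$ there is a $Q\in U$ with the same edge lengths and a different volume. Moreover, some convex realization of $G$ is not infinitesimally rigid.
\end{thm}

We will obtain $U$ from a singular point of the following kind.

\begin{defn}\label{def:fold}
A point $P\in\M(G)$ is a \emph{good fold} if there are local coordinates $(y,s)\in\R^{|E|-1}\times\R$ at $P$, and local coordinates at $\lambda_G(P)$, in which
\[
\lambda_G(y,s)=(y,g(y,s)),
\]
and at $P$ we have $\partial_sg=0$, $\partial_s^2g\ne0$ and $\partial_s\vol\ne0$.
\end{defn}

The conditions on $g$ define a fold in the sense of Whitney. Near a good fold, the equation $\partial_sg=0$ defines a smooth hypersurface consisting of good folds.

\begin{proposition}\label{prop:fold}
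If $\M(G)$ contains a good fold, then the conclusions of Theorem \ref{thm:two} hold for $G$.
\end{proposition}

\begin{proof}
The fold is not infinitesimally rigid. By the Morse lemma with parameters, we can change the coordinate $s$, keeping $y$, so that $g(y,s)=g_0(y)\pm s^2$. Take a small coordinate box, symmetric in $s$, on which $\partial_s\vol\ne0$, and let $U$ be the part with $s\ne0$. The points $(y,s)$ and $(y,-s)$ of $U$ are infinitesimally rigid and have equal edge lengths and different volumes.
\end{proof}

The first good fold comes from averaging (see \cite{CW}): if $\xi$ is an infinitesimal flex of a configuration $X$, then $X+s\xi$ and $X-s\xi$ have the same edge lengths. In general this operation destroys the planarity of the faces, but for a pyramid we can keep $\xi$ in the plane of the base. Let $W_4$ be the graph of the pyramid over a quadrilateral.

\begin{proposition}\label{prop:pyramid}
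$\M(W_4)$ contains a good fold.
\end{proposition}

\begin{proof}
Place the base vertices $x_1,\dots,x_4$ in the $xy$-plane, with $x_1$ on the positive $x$-axis, and the apex at $(0,0,\sqrt H)$. This gives eight local coordinates. The squared edge lengths are $L_i=|x_i|^2+H$ and $L_{ij}=|x_i-x_j|^2$. Let $X$ be the convex pyramid
\[
x_1=(1,0),\quad x_2=(4,0),\quad x_3=(0,8),\quad x_4=(0,2),\quad H=1.
\]

Suppose that $(\dot x_i,\dot H)$ is in the kernel of the differential at $X$. From $L_1$ and $L_2$, the first coordinates of $\dot x_1$ and $\dot x_2$ are $-\dot H/2$ and $-\dot H/8$. From $L_{12}$ they are equal. So $\dot H=0$, and each $\dot x_i$ is orthogonal to $x_i$. In particular $\dot x_1=0$, and $L_{41}$ gives $\dot x_4=0$. Finally $L_{23}$ shows that the kernel is spanned by the vector $\xi$ whose only non-zero components are
\[
\dot x_2=(0,1),\qquad \dot x_3=(-2,0).
\]

Now consider the linear combination
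\[
g=(12L_4-3L_3+4L_{34})-(12L_1-3L_2+4L_{12})=|x_3-4x_4|^2-|x_2-4x_1|^2.
\]
Its differential vanishes at $X$, and $g(X+s\xi)=3s^2$. Complete this combination to a linear coordinate system $(y,g)$ on $\R^8$. The length map has rank seven, so the seven functions $y$ have independent differentials at $X$. Add an eighth coordinate $s$ on $\M(W_4)$ with $\partial_s=\xi$ at $X$. Then $\partial_sg=0$ and, since $X$ is a critical point of $g$, also $\partial_s^2g=6$. The volume of $X+s\xi$ is $(30-3s+2s^2)/6$, so $\partial_s\vol\ne0$.
\end{proof}

\begin{rem}
The pyramids $X+\xi$ and $X-\xi$ have apex $(0,0,1)$ and bases
\[
(1,0),\ (4,1),\ (-2,8),\ (0,2)\qquad\text{and}\qquad(1,0),\ (4,-1),\ (2,8),\ (0,2).
\]
Both are convex. In both, the squared lengths of the base edges are $10,85,40,5$, and those of the lateral edges are $2,18,69,5$. The volumes are $29/6$ and $35/6$.
\end{rem}

\begin{rem}
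The labels play no essential role in Theorem \ref{thm:two}. Since $P$ and $Q$ have different volumes, they are not congruent as subsets of $\R^3$.
\end{rem}

\section{Splitting a Vertex of a Convex Polyhedron}\label{sec:split}

An edge $e$ of a polyhedral graph $G$ is \emph{contractible} if the graph $G/e$, with parallel edges merged, is again polyhedral. If $G$ has at least five vertices, this holds exactly when the ends of $e$ do not lie in a common separating set of three vertices. We use the following result.

\begin{thm}[Ando, Enomoto and Saito \cite{AES}]\label{thm:AES}
A $3$-connected graph with $n\ge5$ vertices has at least $n/2$ edges whose contraction leaves it $3$-connected.
\end{thm}

\subsection{Admissible directions}

Fix a contractible edge $e=v_1v_2$ of $G$. Put $G'=G/e$, let $E'$ be its edge set, and let $v$ be the contracted vertex. Let $f_1,f_2$ be the faces of $G$ containing $e$, and let $k\in\{0,1,2\}$ be the number of triangles among them. If $f_i$ is a triangle, call its third vertex $w_i$.

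No separating triangle contains $e$. Hence $|E|=|E'|+1+k$, and the faces of $G'$ correspond to the faces of $G$ other than these $k$ triangles. Let $A$ be the set of faces of $G$ that contain $v_1$ but not $v_2$, and let $B$ be the set of those that contain $v_2$ but not $v_1$. Both sets are non-empty. Around $v$ in $G'$ they form two intervals, separated in two places. The $i$th place is the edge $vw_i$ if $f_i$ is a triangle, and is the face $f_i$ otherwise.

Let $P$ be a convex realization of $G'$. Put
\[
b_i=\begin{cases}p_{w_i}-p_v&\text{if $f_i$ is a triangle,}\\ n_{f_i}&\text{otherwise.}\end{cases}
\]
For a unit vector $t$, let $c(t)\in\R^k$ be the list of the numbers $\ip{b_i}{t}$ for which $f_i$ is a triangle.

\begin{defn}
A unit vector $t$ is \emph{admissible} for $P$ if
\[
\ip{n_f}{t}<0\ \ (f\in A),\qquad \ip{n_f}{t}>0\ \ (f\in B),\qquad \ip{n_{f_i}}{t}=0\ \ (f_i\text{ not a triangle}).
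\]
It is \emph{regular} if in addition $\det(t,b_1,b_2)\ne0$. We write $T(P)$ for the set of admissible vectors, and $\overline T(P)$ for the set defined by the corresponding weak inequalities and the same equations.
\end{defn}

The vector $t$ will be the direction of the new edge from $v_1$ to $v_2$.

\begin{lem}\label{lem:admissible}
Choose $\nu_i=n_{f_i}$ if $f_i$ is not a triangle. Otherwise, choose for $\nu_i$ the outer normal of any supporting plane that meets $P$ exactly in the edge $vw_i$. Then some admissible vector is orthogonal to $\nu_1$ and $\nu_2$. Every admissible vector arises in this way.
\end{lem}

\begin{proof}
A cross-section of the normal cone of $P$ at $v$ is a convex polygon. Its vertices are positive multiples of the face normals at $v$, in cyclic order. The vector $\nu_i$ gives a vertex of this polygon, or an interior point of the side corresponding to $vw_i$. The two open boundary arcs between these points contain the vertices from $A$ and from $B$, respectively. Since $A$ and $B$ are non-empty, the two points do not lie on a common side. So the line through them strictly separates $A$ from $B$, which proves the first claim.

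Conversely, let $t$ be admissible and let $f_i$ be a triangle. The edge $vw_i$ lies on a face $f\in A$ and a face $f'\in B$. Some positive combination of $n_f$ and $n_{f'}$ is orthogonal to $t$, and we take it as $\nu_i$.
\end{proof}

\begin{lem}\label{lem:regular}
Let $P$ be a convex realization of $G'$.
\begin{itemize}
\item[(a)] If $k=0$ or $k=2$, then every $t\in T(P)$ is regular and is the only vector in $\overline T(P)$ with its value of $c$.
\item[(b)] If $k=1$, then the realizations with no regular admissible vector form a submanifold of codimension two in $\M(G')$, possibly empty.
\item[(c)] If $k=1$, then there are $P'$ arbitrarily close to $P$ with a regular $t\in T(P')$ that is the only vector in $\overline T(P')$ with its value of $c$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $k=0$, then $b_1,b_2$ are independent and orthogonal to $t$. So $t$ is regular. The only other unit vector orthogonal to both is $-t$, which is not in $\overline T(P)$.

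Let $k=2$, and let $f\in A$ and $f'\in B$ be the faces on the edge $vw_1$. The edge vectors $b_1,b_2$ are independent. If $t=\alpha b_1+\beta b_2$, then
\[
\ip{n_f}{t}=\beta\ip{n_f}{b_2},\qquad \ip{n_{f'}}{t}=\beta\ip{n_{f'}}{b_2}.
\]
Both $\ip{n_f}{b_2}$ and $\ip{n_{f'}}{b_2}$ are non-positive, so the displayed numbers cannot have strictly opposite signs. Thus the connected set $T(P)$ misses the plane spanned by $b_1$ and $b_2$. Its vectors are regular and lie on one side of this plane, and $\overline T(P)$ is its closure. The only other unit vector with the value $c(t)$ is the mirror image of $t$ in the plane. It lies strictly on the other side.

(b) Say that $f_2$ is the triangle, and let $\bar b$ be the orthogonal projection of $b_2$ onto the plane $b_1^\perp$. The set $T(P)$ is a non-empty open arc of the unit circle in this plane, and $c(t)=\ip{\bar b}{t}$. A vector of $T(P)$ is regular exactly when it is not a critical point of $c$ on the circle. Such vectors exist unless $\bar b=0$.

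The vertex $w_2$ is not on $f_1$, so $b_2\notin b_1^\perp$. For $z\in b_1^\perp$, let $S_z$ be the linear map that fixes $b_1^\perp$ pointwise and sends $b_2$ to $b_2+z$. Replacing $P$ by $S_zP$ leaves $T(P)$ unchanged and replaces $\bar b$ by $\bar b+z$. So the two equations $\bar b=0$ have independent differentials, which proves (b).

(c) The normal $b_1$, a normal from $A$ and a normal from $B$ are independent. Hence the closed arc $\overline T(P)$ is shorter than $\pi$. Let $t^-$ and $t^+$ be its ends. After applying $S_z$ with $z$ a small multiple of $t^+-t^-$, we may assume $c(t^-)\ne c(t^+)$. Then $\bar b\ne0$, and $c$ has at most one critical point on the arc. If there is no interior critical point, any $t\in T(P)$ will do. If there is an interior maximum, take $t$ close to the end where $c$ is smaller. If there is an interior minimum, take $t$ close to the end where $c$ is larger.
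\end{proof}

\subsection{The length map near a split vertex}

We now regard $G'$ as the limit of $G$ when $e$ shrinks, remembering the direction of $e$. Take as variables the points $p_u$ and planes $(n_f,h_f)$ of $G'$, with three vertices pinned, together with $\varepsilon\in\R$ and a unit vector $t$. Put
\[
p_{v_1}=p_v,\qquad p_{v_2}=p_v+\varepsilon t.
\]
Let $\N$ be the set of solutions of the following equations.
\begin{itemize}
\item[(i)] The equations \eqref{eq:incidence} for $G'$, except that for $f\in B$ the equation for $v\in f$ is replaced by $\ip{n_f}{p_v+\varepsilon t}=h_f$.
\item[(ii)] The equation $\ip{n_{f_i}}{t}=0$ for each $f_i$ that is not a triangle.
\end{itemize}
Every pinned weakly convex realization of $G$ with $p_{v_1}\ne p_{v_2}$ gives a point of $\N$ with $\varepsilon>0$.

The edges of $G$ other than $e$ and the $k$ edges $v_2w_i$ correspond bijectively to $E'$. Let $\ell\in\R^{E'}$ be the list of their squared lengths, and define
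\[
\Lambda=(\ell,\varepsilon,c):\N\to\R^{E'}\times\R\times\R^k.
\]
The remaining squared lengths are
\begin{equation}\label{eq:remaining}
|p_{v_2}-p_{v_1}|^2=\varepsilon^2,\qquad |p_{v_2}-p_{w_i}|^2=\ell_{vw_i}-2\varepsilon c_i+\varepsilon^2.
\end{equation}

\begin{proposition}\label{prop:chart}
Let $P$ be a convex realization of $G'$ and let $t\in T(P)$. A sufficiently small neighborhood $\N_*$ of $(P,0,t)$ in $\N$ has the following properties.
\begin{itemize}
\item[(a)] It is an analytic manifold of dimension $|E|$ on which $\varepsilon$ has no critical points.
\item[(b)] Its part with $\varepsilon>0$ is diffeomorphic to an open subset of $\M(G)$. There $\lambda_G$ is the composition of $\Lambda$ with a diffeomorphism.
\item[(c)] If $t$ is regular, then the underlying realization $P'\in\M(G')$ and the value $c$ are coordinates on the part with $\varepsilon=0$. There $\Lambda=(\lambda_{G'}(P'),0,c)$.
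\item[(d)] If $t$ is regular and $P$ is infinitesimally rigid, then $\Lambda$ is a diffeomorphism from $\N_*$ onto an open set.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Fix $\varepsilon=0$. Then the equations (i) do not involve $t$, and their differentials are independent by Proposition \ref{prop:steinitz}. The $2-k$ equations (ii) have independent differentials with respect to $t$, since the normals in them are independent and tangent to the unit sphere at $t$. By the implicit function theorem, $\N_*$ is a manifold on which $\varepsilon$ is a submersion. Its dimension is $|E'|+1+2-(2-k)=|E|$.

(b) For a triangle $f_i$, take the plane through $p_v$ parallel to $t$ and $b_i$. At the base point it is the supporting plane with normal $\nu_i$ from Lemma \ref{lem:admissible}. The vectors $t$ and $b_i$ are independent, so the plane depends analytically on the point of $\N_*$. It contains $p_{v_1}$, $p_{v_2}$ and $p_{w_i}$, and by continuity all other vertices are strictly on its inner side.

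For the other faces $f$, all incidences of $G$ hold by (i) and (ii). Let $u$ be a vertex of $G$ not on $f$. If the image of $u$ in $G'$ is not on $f$, the strict inequality for $u$ and $f$ holds by continuity. Otherwise $u=v_2$ and $f\in A$, or $u=v_1$ and $f\in B$. Then $\ip{n_f}{p_u}-h_f$ equals $\varepsilon\ip{n_f}{t}$ or $-\varepsilon\ip{n_f}{t}$, respectively, and it is negative for $\varepsilon>0$.

So we obtain a convex realization of $G$. The inverse construction reads off the length and direction of $e$, and it is analytic as well. The last assertion follows from \eqref{eq:remaining}, which can be solved uniquely for $\varepsilon>0$ and $c$.

(c) Regularity says that $t\mapsto(\ip{b_1}{t},\ip{b_2}{t})$ is a local coordinate system on the unit sphere. So for each nearby $P'$, the equations (ii) and the value of $c$ determine $t$ analytically.

(d) By (a) and (c), the differential of $\Lambda$ at $(P,0,t)$ is invertible.
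\end{proof}

\begin{proposition}\label{prop:persist}
If $\M(G')$ contains a good fold, then so does $\M(G)$.
\end{proposition}

\begin{proof}
The good folds of $\M(G')$ contain a hypersurface. By Lemmas \ref{lem:admissible} and \ref{lem:regular}, we can therefore choose a good fold $P$ that has a regular admissible vector $t$. Take coordinates as in Definition \ref{def:fold}, and express $\ell$ in the chosen coordinates on the target as $\ell=(y,\tilde g)$. Extend $s$ from the part $\varepsilon=0$ to a smooth function on $\N_*$. By Proposition \ref{prop:chart}(a) and (c), the functions $(y,s,\varepsilon,c)$ are coordinates near $(P,0,t)$, and
\[
\Lambda=\big(y,\tilde g(y,s,\varepsilon,c),\varepsilon,c\big),\qquad \tilde g(y,s,0,c)=g(y,s).
\]

Triangulating the faces of $G$ expresses the volume, for $\varepsilon>0$, as a polynomial in the vertices. This polynomial is a smooth function on $\N_*$. By continuity it equals the volume of the underlying realization of $G'$ when $\varepsilon=0$.

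Thus $\partial_s\tilde g=0$, $\partial_s^2\tilde g\ne0$ and $\partial_s\vol\ne0$ at $(P,0,t)$. By the implicit function theorem, the equation $\partial_s\tilde g=0$ has solutions with $\varepsilon>0$ arbitrarily close to this point, and the other two conditions persist. By Proposition \ref{prop:chart}(b), these solutions are good folds in $\M(G)$.
\end{proof}

\subsection{Contracting to the pyramid}

\begin{lem}\label{lem:contract}
Let $G\ne W_4$ be a polyhedral graph that is not a triangulation. Then $G$ has a contractible edge $e$ such that $G/e$ is not a triangulation.
\end{lem}

\begin{proof}
Suppose not. Then every non-triangular face is a quadrilateral containing all contractible edges. The graph has at least five vertices, so Theorem \ref{thm:AES} gives at least three contractible edges. Two faces share at most one edge. Hence there is exactly one non-triangular face $C$, and we draw it as the outer face.

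A separating set of three vertices in a $3$-connected plane graph lies on a closed curve that meets the graph only in these vertices. So any two of them lie on a common face. In our case they are adjacent or are opposite on $C$. Hence every such set is either a non-facial triangle, or consists of two opposite vertices of $C$ and a common neighbor.

Suppose that there is a non-facial triangle. Choose one, $\Delta$, with minimal interior, and a vertex $x$ inside it. By minimality, $x$ is on no non-facial triangle. Also $x$ is not on $C$. Its neighbors on $C$ are vertices of $\Delta$, so they are pairwise adjacent and no two of them are opposite. Thus $x$ is in no separating set of three vertices. Every edge at $x$ is then contractible and not on $C$, a contradiction.

So every separating set of three vertices contains two vertices of $C$. An edge of $G-C$ would be contractible, and therefore $G-C$ has no edges. Since $G-C$ is connected, it is a single vertex. As $C$ is induced and all degrees are at least three, $G=W_4$, a contradiction.
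\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Proposition \ref{prop:fold} it suffices to find a good fold in $\M(G)$. We use induction on the number of vertices. For $G=W_4$, apply Proposition \ref{prop:pyramid}. Otherwise take $e$ as in Lemma \ref{lem:contract}. Then $\M(G/e)$ contains a good fold, and Proposition \ref{prop:persist} applies.
\end{proof}

\subsection{Main theorems}

We turn to uniqueness. The induction needs a statement that also excludes degenerate competitors.

\begin{defn}
A convex realization $P$ of $G$ is \emph{strongly determined} if it is infinitesimally rigid and every weakly convex realization of $G$ with the same edge lengths is congruent to $P$.
\end{defn}

If a weakly convex realization has the same vertices as a convex one, then it also has the same planes and normals. So it is enough to compare vertices.

\begin{lem}\label{lem:open}
The strongly determined realizations form an open subset of $\M(G)$.
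\end{lem}

\begin{proof}
Infinitesimal rigidity is an open condition. Let $P$ be strongly determined, let $P_j\to P$, and let $Q_j$ be weakly convex with the same edge lengths as $P_j$. After translations the $Q_j$ are bounded. So every subsequence has a further subsequence that converges to a weakly convex realization with the edge lengths of $P$. After an isometry, the limit is $P$. Along this subsequence, $Q_j$ is eventually convex and lies in a neighborhood of $P$ on which $\lambda_G$ is injective. Hence $Q_j$ is congruent to $P_j$ for all large $j$.
\end{proof}

\begin{thm}\label{thm:one}
For every polyhedral graph $G$, the strongly determined realizations form a non-empty open subset of $\M(G)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:open} we need only one such realization. Every tetrahedron is strongly determined. If $G$ has at least five vertices, choose a contractible edge $e$ by Theorem \ref{thm:AES}, and put $G'=G/e$. By induction and Lemmas \ref{lem:admissible} and \ref{lem:regular}, there are a strongly determined $P\in\M(G')$ and a regular $t\in T(P)$ such that $t$ is the only vector in $\overline T(P)$ with its value of $c$.

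Take $\N_*$ as in Proposition \ref{prop:chart}, and points of $\N_*$ with $\varepsilon=\varepsilon_j>0$ that converge to $(P,0,t)$. They give infinitesimally rigid convex realizations $P_j$ of $G$. We claim that $P_j$ is strongly determined for large $j$.

If not, then after passing to a subsequence there are weakly convex realizations $Q_j$ of $G$ that have the edge lengths of $P_j$ and are not congruent to $P_j$. In $Q_j$, write the vector from $v_1$ to $v_2$ as $\varepsilon_jt_j$, where $t_j$ is a unit vector. After translations and passage to a further subsequence, the vertices, the planes and the vectors $t_j$ all converge. The limiting vertices, with the limiting planes of the faces of $G'$, form a weakly convex realization of $G'$ with the edge lengths of $P$. So after an isometry this limit is $P$. Applying further isometries that tend to the identity, we may assume that each $Q_j$ is pinned.

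Let $t'=\lim t_j$. By weak convexity of $Q_j$, the inner product of $t_j$ with the normal of a face $f$ is non-positive for $f\in A$, non-negative for $f\in B$, and zero for $f=f_1,f_2$. Hence $t'\in\overline T(P)$. By \eqref{eq:remaining}, the realizations $P_j$ and $Q_j$ have the same value of $\Lambda$. In the limit $c(t')=c(t)$, and so $t'=t$.

Thus $Q_j$ gives a point of $\N_*$ for large $j$. Since $\Lambda$ is injective on $\N_*$, the vertices of $Q_j$ and $P_j$ coincide. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
The following are equivalent for a polyhedral graph $G$.
\begin{itemize}
\item[(a)] $G$ is a triangulation.
\item[(b)] Every convex realization of $G$ is infinitesimally rigid.
\item[(c)] Every convex realization of $G$ is determined by its edge lengths.
\item[(d)] The realizations that are determined by their edge lengths are dense in $\M(G)$.
\item[(e)] The volume is a function of the edge lengths on $\M(G)$.
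\item[(f)] There is a dense subset of $\M(G)$ in which either all realizations are determined by their edge lengths or none is.
\end{itemize}
\end{thm}

\begin{proof}
For a triangulation, planarity of the faces imposes no condition on the vertices. So (a) implies (b) by Dehn's theorem \cite{Dehn}, which says that the edge framework of a simplicial convex polyhedron is infinitesimally rigid. Also (a) implies (c) by Cauchy's theorem \cite{Cauchy}, which says that combinatorially equivalent convex polyhedra with congruent corresponding faces are congruent. Clearly (c) implies (d), (e) and (f).

If (a) fails, then (b), (d) and (e) fail by Theorem \ref{thm:two}, and so does (c). Every dense set meets the open sets of both Theorem \ref{thm:two} and Theorem \ref{thm:one}, so (f) fails too.
\end{proof}

Conditions (d) and (f) apply to any notion of genericity for which the generic realizations are dense. They answer the two questions of the introduction.

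\begin{rem}
Steinitz proved that $\M(G)$ is connected \cite{SR}. The map $\lambda_G$ is analytic, so Theorem \ref{thm:one} implies that the infinitesimally rigid realizations are open and dense. This recovers the generic rigidity theorem of \cite{HSW} for convex polyhedra.
\end{rem}

\section{Examples and Questions}\label{sec:examples}

\subsection{Exponentially many convex realizations}

When $k=1$, two admissible vectors can have the same value of $c$. We can arrange for this to happen at many vertices at once.

\begin{thm}\label{thm:many}
For every $r\ge3$ there is a polyhedral graph with $2r+2$ vertices, and a non-empty open set of edge length vectors, each of which has at least $2^r$ pairwise non-congruent infinitesimally rigid convex realizations.
\end{thm}

\begin{proof}
Let $P_0$ be the bipyramid with apexes $w^\pm=(0,0,\pm1)$ and equatorial vertices $(u_j,0)$, where $u_j=(\cos(2\pi j/r),\sin(2\pi j/r))$ and indices are taken modulo $r$. Write $F_j^\pm$ for the face $w^\pm u_ju_{j+1}$, and $G_0$ for the graph.

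For $j=1,\dots,r$, obtain $G_j$ from $G_{j-1}$ by splitting $u_j$ so that
\[
f_1=F_j^+,\qquad A=\{F_j^-\},\qquad B=\{F_{j-1}^-,F_{j-1}^+\},
\]
and $f_2$ is a new triangle with third vertex $w^-$. Here the original faces keep their names when they gain vertices. Both new vertices have degree at least three, so each $G_j$ is polyhedral. Each split has $k=1$.

We first examine this split at the vertex $u_j$ of $P_0$. Let $u_j^\perp$ be $u_j$ rotated by $\pi/2$. Up to scale, the outer normal of $F_j^+$ is $n=(u_j+\tan(\pi/r)u_j^\perp,1)$. The supporting plane with normal $\nu=(u_j,-1)$ meets $P_0$ exactly in the edge $u_jw^-$. By Lemma \ref{lem:admissible}, there is an admissible $t$ orthogonal to $n$ and $\nu$.

Since $\ip{n}{\nu}=0$, the vectors $n,\nu,t$ are pairwise orthogonal. The edge vector $b_2=(-u_j,-1)$ is orthogonal to $\nu$ and is not parallel to $n$. So its projection onto $n^\perp$ is a non-zero multiple of $t$. Rotating $t$ in $n^\perp$ by a small angle in either sense gives two regular admissible vectors with the same value of $c$, which we call $\gamma_j$.

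These conditions involve only the edge vector $b_2$ and the four face normals at $u_j$. By the implicit function theorem, any convex realization of $G_{j-1}$ in which these data are close enough to those of $P_0$ also has two distinct regular admissible vectors with $c=\gamma_j$.

Call a convex realization of $G_j$ \emph{$\delta$-close} if, after an isometry, its vertices $w^-,u_{j+1},\dots,u_r$ and the normals of its $2r$ original faces are within $\delta$ of those of $P_0$. We show by induction on $j$ that, for every $\delta>0$, there are $2^j$ distinct $\delta$-close infinitesimally rigid points of $\M(G_j)$ with the same edge lengths. For $j=0$ we take $P_0$, using Dehn's theorem.

Suppose that we have $2^{j-1}$ such realizations $P$ of $G_{j-1}$, with common squared lengths $\ell$ and with $\delta$ small. Each has two regular admissible vectors $t$ with $c(t)=\gamma_j$. By Proposition \ref{prop:chart}(d), the map $\Lambda$ is a local diffeomorphism at each of the $2^j$ points $(P,0,t)$, and it sends all of them to $(\ell,0,\gamma_j)$. For small $\varepsilon>0$, the point $(\ell,\varepsilon,\gamma_j)$ therefore has a preimage near each of them. These preimages are $2\delta$-close infinitesimally rigid convex realizations of $G_j$ with equal edge lengths.

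They are pairwise non-congruent for small $\varepsilon$. Otherwise, as $\varepsilon\to0$, we would obtain an isometry taking one pair $(P,t)$ to a different pair $(P',t')$. This would force $P=P'$, so the isometry would be the identity and $t=t'$. This completes the induction.

Finally, $\lambda_{G_r}$ is a local diffeomorphism at each of the $2^r$ realizations. So all nearby edge length vectors have at least as many.
\end{proof}

Exponential growth is the most that can occur. A pinned infinitesimally rigid realization is a non-degenerate solution of $3|E|+|F|$ equations of degree at most two in equally many unknowns. These are the incidences, the lengths and the conditions $|n_f|^2=1$. By B\'ezout's theorem, there are at most $2^{11|V|}$ such solutions.

\subsection{Further questions}

Let $\mu(G)$ be the largest number of infinitesimally rigid points of $\M(G)$ with the same edge lengths. By Theorems \ref{thm:two} and \ref{thm:main}, $\mu(G)=1$ exactly when $G$ is a triangulation.

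\begin{question}
Does $\mu(G)$ tend to infinity with $3|V|-6-|E|$, the number of diagonals needed to triangulate $G$?
\end{question}

The realizations in Theorem \ref{thm:one} have edges of very different lengths. The question of \cite{AWZ} about the regular dodecahedron lies at the opposite extreme.

\begin{question}
Is there a checkable sufficient condition for a given convex polyhedron to be determined by its edge lengths that applies to simple polyhedra with edges of comparable lengths?
\end{question}

Proposition \ref{prop:steinitz} is special to dimension three, and so is the equality between the number of edges and the number of parameters.

\begin{question}
For which combinatorial types of convex polytopes of dimension at least four is a generic convex realization determined by its edge lengths?
\end{question}

\end{document}
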